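\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\seq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eset}{\emptyset}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\cone}{cone}
\newenvironment{num}{\begin{enumerate}[\rm (a)]}{\end{enumerate}}
\newenvironment{conds}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}

\title[Extended Brink-Howlett groupoids]{Root systems and Tits cones of
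Brink-Howlett groupoids of biclosed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyer and Gimenez constructed abstract and weakly realized root systems for the
groupoid in which a Coxeter group acts on sets of simple roots. We extend their
theorems to the groupoid in which it acts on sets of arbitrary biclosed sets of
roots, finite or infinite. This groupoid underlies a principal rootoid. Apart
from explicit factors of rank one, its positive roots correspond to corank one
reflection overgroups of parabolic subgroups. All its root systems have
injective realizations, and its Tits cone is convex. No hypothesis on the
Coxeter system or on the biclosed sets is needed. In particular,
hypercontractions of finite Coxeter groups are realizable, which answers a
question of Dyer and Wang for these groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
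\tableofcontents

\section*{Introduction}

Fix a Coxeter system $(W,S)$ of arbitrary rank, with roots $\Phi$ and simple
roots $\Pi$. The elements of $W$ which carry one subset of $\Pi$ onto another
form a groupoid, used by Brink and Howlett \cite{BH99} to describe normalizers
of parabolic subgroups. Dyer and Gimenez \cite{DG} equipped this groupoid with
root systems. They showed that it underlies a principal rootoid, that the
positive roots at $J\seq\Pi$ may be taken to be corank one reflection overgroups
of $W_J$, and that these roots can be represented by vectors. Their
representation is injective on real roots, but not always on imaginary ones.
Under finiteness assumptions on $J$, they also obtained a convex Tits cone.

A simple root is the same thing as a biclosed set of positive roots with one
element. We show that these results persist when simple roots are replaced by
arbitrary biclosed sets. Each set of biclosed sets turns out to have canonical
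\emph{layers}, which are pairs $J\seq K$ of subsets of $\Pi$. A layer
contributes either the root system of \cite{DG} for $J$ in $W_K$, or a single
pair of opposite roots. Three of our conclusions add to \cite{DG} even for the
original groupoid. Every root system considered has an injective realization,
the Tits cone is convex without finiteness assumptions, and a description of
that cone left open in \cite{DG} is proved.

For \emph{finite} biclosed sets, which are the inversion sets of elements of
$W$, the groupoid is the generalized Brink-Howlett construction of Dyer and Wang
\cite{DW}, whose components they call hypercontractions. Its lattice-theoretic
properties are treated in \cite{DyGrp} and \cite{DW}; we know of no earlier
treatment for infinite biclosed sets. The first open problem listed in \cite{DW}
asks whether hypercontraction preserves realizability of simplicial oriented
geometries. We answer it affirmatively for all finite reflection arrangements.
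We do not settle it for general simplicial arrangements.

Our method is modelled on Gallai's modular decomposition of graphs \cite{Ga}.
Partitions of inversion sets were analysed in this spirit for permutations in
\cite{Ka} and \cite{DDMRWW}, and for all finite Weyl groups by Dimitrov,
Gigliotti, Ossip, Paquette and Wehlau \cite{DGOPW}. Our modules correspond to
their inflations, the graph in Lemma \ref{finite} is adapted from theirs, and
for finite Weyl groups Proposition \ref{key} is close to their main theorem.
For related work on partitions and cubes in Coxeter groups, see \cite{HP},
\cite{Gi} and \cite{GO}. Here we have to treat families of sets which may
overlap and may be infinite. We use dominance order to control the infinite
sets, and eigenvalue arguments for the finite ones.

\section{Overview of results}

\subsection{Notation}
We use the notation of \cite{DG}. Thus $(\Phi,\Pi)$ is a based root system of
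$(W,S)$ in a real quadratic space $(V,B)$, all roots have square length $1$, and
$\Phi_w=\Phi^+\cap w(-\Phi^+)$. For $J\seq\Pi$, the union of the finite type
components of $J$ is $J_\fin$. The \emph{support} $\supp A$ of $A\seq\Phi$ is
the smallest $J\seq\Pi$ with $A\seq\Phi_J$. The support of a family of sets is
that of its union.

\subsection{Signed groupoid-sets}
Let $G$ be a groupoid. A \emph{signed $G$-set} is a functor from $G$ to sets
with a free action of $\{\pm\}$, together with a choice of positive elements at
each object. The elements are called roots. The \emph{inversion set} of a
morphism $g$ consists of the positive roots made negative by $g^{-1}$. A root is
\emph{real} if some morphism changes its sign, and \emph{imaginary} otherwise.
Two roots are \emph{parallel} if their images under each morphism have equal
signs. The parallelism classes of real roots form the \emph{real compression},
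denoted by a superscript $\rec$.

A signed $G$-set is \emph{rootoidal} if, at each object, inclusion of inversion
sets makes the morphisms with that codomain into a complete meet semilattice, in
which disjointness from a given inversion set is preserved by existing joins.
Such a signed $G$-set is \emph{principal} if the morphisms with a single
inversion generate $G$, and the resulting length of every morphism is its number
of inversions. A \emph{weak realization} is a natural $\{\pm\}$-equivariant map
to a real linear representation of $G$. It is a \emph{realization} if it is
injective at each object.

\subsection{Extended Brink-Howlett groupoids}
A \emph{line} is the set of positive roots in a plane spanned by two roots. It
is totally ordered by angle, up to reversal. A subset of $\Phi^+$ is
\emph{biclosed} if it meets each line in an initial or a final segment.

Consider the groupoid whose objects are all sets $X$ of biclosed subsets of
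$\Phi^+$, and in which a morphism $X'\to X$ is an element $w\in W$ such that
\[X=\{\,wA\mid A\in X'\,\}.\]
An \emph{extended Brink-Howlett groupoid} is any union $G$ of its components.
The action of $W$ on $\Phi$ gives a signed $G$-set $\Lambda$ with
$\Lambda(X)=\Phi$. Identifying $J\seq\Pi$ with $\{\{\alpha\}\mid\alpha\in J\}$,
one recovers the groupoids of \cite{DG}, which we call \emph{ordinary}.

\subsection{The ordinary case}\label{known}
Let $\mathbf R_J$ be the set of corank one reflection overgroups of $W_J$, that
is, of reflection subgroups $U$ with canonical simple system of the form
$J\,\dot\cup\,\{r_U\}$. Let $\mathbf M_J$, $\mathbf P_J$ and $\mathbf N_J$
consist of those members of $\mathbf R_J$ which, respectively, are maximal, are
parabolic, and contain $W_J$ with finite index. Put
$\mathbf Q_J=\mathbf P_J\cap\mathbf N_J$. The letter $\mathbf F$ denotes any of
these five families; each contains $\mathbf Q$. Write $[U]=\Phi_U^+\sm\Phi_J$.
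This set is finite exactly when $U\in\mathbf N_J$. We use the following results
on ordinary groupoids.
\begin{conds}
\item $\Lambda^\rec$ is principal and rootoidal. Its positive roots at $J$ are
the sets $[U]$ with $U\in\mathbf Q_J$. Each member of $\mathbf N_J$ lies in a
unique member of $\mathbf Q_J$
(\cite[Theorems 1.22, 1.33, 1.43]{DG} and the proof of Theorem 1.33).
\item Let $dJ'=J$, $U'\in\mathbf F_{J'}$ and $U=dU'd^{-1}$. Then
$d[U']=\eta[U]$ for a sign $\eta$, and $d(U',\epsilon)=(U,\eta\epsilon)$ makes
the sets $\mathbf F_J\times\{\pm\}$ into a signed groupoid-set. If $\eta=+$ then
$r_U=dr_{U'}$. If $\eta=-$ then $U\in\mathbf N_J$ and $r_U\in-dW_{J'}r_{U'}$
\cite[Theorem 1.33, Proposition 4.3]{DG}.
\item The map $(U,\epsilon)\mapsto\epsilon r_U+\Span(J_\fin)$ is a weak
realization with non-zero values. It is injective on
$\mathbf N_J\times\{\pm\}$, and on $\mathbf P_J\times\{\pm\}$ if $\Pi$ is
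linearly independent. The image of $\Pi\sm J_\fin$ in $V/\Span(J_\fin)$ spans a
pointed cone \cite[Theorem 1.49, Proposition 1.50]{DG}.
\end{conds}

\subsection{Layers}
Call $J\seq\Pi$ a \emph{module} of a biclosed set $A$ if $A\sm\Phi_J$ is
$W_J$-stable. A module of a family is a module of each of its members. Fix an
object $X$ of $G$. Put $I=\supp X$, let $Y$ be the family of the sets $\Phi_w$
for morphisms $w$ with codomain $X$, and let $\mcm(X)$ be the set of modules of
$X\cup Y$.

The \emph{layers} of $X$ are the following pairs $L=(J,K)$. The \emph{top layer}
is $(I,\Pi)$. An \emph{inner layer} is a pair in which $K\in\mcm(X)$, $K\seq I$,
$J$ is the union of the members of $\mcm(X)$ properly contained in $K$, and
$\Phi_K\sm\Phi_J$ meets a member of $Y$. Write $\Phi_L^+=\Phi_K^+\sm\Phi_J$. A
layer is \emph{free} if $\Phi_L^+$ meets no member of $X$, and \emph{rigid}
otherwise. For a rigid layer, let $R_L$ be the set of roots in $\Phi_L^+$ which
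belong to no member of $X$.

The following is our main result on abstract root systems. It is proved in
Section \ref{s:abstract}.

\begin{thm}\label{main}
Let $G$ be an extended Brink-Howlett groupoid of any Coxeter system, and let $X$
be an object of $G$.
\begin{num}
\item The sets $\Phi_L^+$, for layers $L$ of $X$, are pairwise disjoint, and
each $R_L$ is finite and non-empty. The members of $Y$ are exactly the unions
$\bigcup_LC_L$, with almost all $C_L$ empty, in which
\[
\begin{cases}
C_L=\Phi_d\text{ with }d\in W_K,\ d^{-1}J\seq\Pi,&\text{if $L=(J,K)$ is free,}\\
C_L=\eset\text{ or }C_L=R_L,&\text{if $L$ is rigid.}
\end{cases}
\]
\item The positive roots of $\Lambda^\rec$ at $X$ are the sets $[U]$, where
$(J,K)$ is a free layer, $U\in\mathbf Q_J$ and $U\seq W_K$, together with the
sets $R_L$ for rigid layers $L$.
\item $(G,\Lambda^\rec)$ is principal and rootoidal.
\end{num}
\end{thm}

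\begin{ex}
An object $J$ of an ordinary groupoid has only the top layer $(J,\Pi)$, and the
theorem returns \ref{known}(i). Rigid layers cannot be avoided in general. In
type $A_3$, let $X$ have the single member
$\{\alpha_2,\alpha_1+\alpha_2,\alpha_2+\alpha_3\}$. Then $L=(\eset,\Pi)$ is
rigid, and $R_L=\{\alpha_1,\alpha_3,\alpha_1+\alpha_2+\alpha_3\}$. In the
infinite dihedral group with $S=\{s,t\}$, the object $\{\Phi^+\sm\Phi_{st}\}$
has a rigid layer with $R_L=\Phi_{st}$.
\end{ex}

\subsection{Realized root systems}\label{defups}
Let $w\colon X'\to X$ be a morphism. By Lemma \ref{transport}, each layer
$L=(J,K)$ of $X$ corresponds to a layer $L'=(J',K')$ of $X'$ with
$w\Phi_{J'}=\Phi_J$ and $w\Phi_{K'}=\Phi_K$, and the shortest element $w_L$ of
$W_Jw$ satisfies $w_LJ'=J$.

For a free layer $L=(J,K)$, put $V_L=V$ if $L$ is the top layer and
$V_L=\Span K$ otherwise. Define
\[
\Upsilon_L=\{U\in\mathbf F_J\mid U\seq W_K\}\times\{\pm\},\qquad
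\mcv_L=V_L/\Span(J_\fin).
\]
Let $\iota(U,\epsilon)$ and $\Delta_L$ be the images in $\mcv_L$ of
$\epsilon r_U$ and of $K\sm J_\fin$. For a rigid layer, put
$\sigma_L=\sum_{\alpha\in R_L}\alpha$ and
\[
\Upsilon_L=\{\pm R_L\},\quad V_L=\mcv_L=\RR\sigma_L,\quad
\iota(\pm R_L)=\pm\sigma_L,\quad \Delta_L=\{\sigma_L\}.
\]
Now take disjoint unions and external direct sums over the layers of $X$:
\[
\Upsilon_{\mathbf F}(X)=\coprod_L\Upsilon_L,\quad
\Delta(X)=\coprod_L\Delta_L,\quad
\mcv(X)=\bigoplus_L\mcv_L,\quad \wt\mcv(X)=\bigoplus_LV_L.
\]
The morphism $w$ maps the part indexed by $L'$ to that indexed by $L$. It acts
there as $w_L$ if $L$ is free, and as $w$ if $L$ is rigid. For ordinary
groupoids, $\Upsilon_{\mathbf F}$, $\mcv$ and $\iota$ are those of \cite{DG}.
The next theorem is proved in Section \ref{s:real}.

\begin{thm}\label{real}
Let $G$ be an extended Brink-Howlett groupoid and $\mathbf F$ be any of the five
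families.
\begin{num}
\item $\Upsilon_{\mathbf F}$ is a signed $G$-set, and
$\Upsilon_{\mathbf F}^\rec\cong\Lambda^\rec$. Its imaginary roots are the
$(U,\epsilon)$ with $[U]$ infinite.
\item $(\mcv,\iota)$ is a weak realization. It is injective on real roots, and
on all roots if $\mathbf F=\mathbf P$ and $\Pi$ is linearly independent.
\item $\iota$ sends positive roots to non-zero elements of the pointed cone
$\cone\Delta(X)$. If $\Pi$ is linearly independent, so is $\Delta(X)$.
\item In all cases, $\iota$ lifts to a realization
$\wt\iota\colon\Upsilon_{\mathbf F}\to\wt\mcv$.
\end{num}
\end{thm}

The lift in (d) is needed, since $\iota$ itself can fail to be injective
\cite[Section 6]{DG}.

\subsection{Tits cones}
Let $\mcv^\circ(X)$ be the space of linear forms on $\mcv(X)$ which vanish on
the image of $J$ in $\mcv_L$ for each free layer $L=(J,K)$. We evaluate such
forms on roots through $\iota$. The \emph{fundamental chamber} at $X$ consists
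of the $f\in\mcv^\circ(X)$ which are non-negative on
$\Upsilon_{\mathbf R}(X)^+$. The \emph{Tits cone} at $X$ consists of the $f$
such that $f\circ\mcv(w)$ is in the fundamental chamber at $X'$ for some
morphism $w\colon X'\to X$. Where the cones of \cite{DG} are defined, they are
the preimages of these under $v\mapsto B(v,-)$. The next two results are proved
in Section \ref{s:tits}.

\begin{thm}\label{tits}
\begin{num}
\item The Tits cone at $X$ consists of the $f\in\mcv^\circ(X)$ which are
negative on only finitely many real roots, and on no imaginary root, of
$\Upsilon_{\mathbf R}(X)^+$. In particular, it is convex.
\item Suppose that for each free layer $(J,K)$, one has $J=J_\fin$ and each root
of $\Phi_K$ is orthogonal to almost all of $J$. Then the Tits cone consists of
the $f\in\mcv^\circ(X)$ which are negative on only finitely many vectors in
$\iota(\Upsilon_{\mathbf R}(X)^+)$.
\end{num}
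\end{thm}

The hypothesis of (b) holds under \cite[Assumption 1.55]{DG}, so (b) answers the
question following \cite[Theorem 1.65]{DG}.

\begin{cor}\label{hyper}
Let $W$ be finite and $V=\Span\Pi$. The roots of $\Upsilon_{\mathbf Q}(X)$
define a hyperplane arrangement in $\mcv^\circ(X)$ which is a product of
restrictions of reflection arrangements to flats. The sets of positive roots
negative on its chambers are exactly the inversion sets of the morphisms with
codomain $X$. Hence the oriented geometry of every hypercontraction of $W$ is
realizable.
\end{cor}

\section{Background and generalities on biclosed sets}\label{s:back}

\subsection{Lines}\label{lines}
The lines are the positive systems of the maximal dihedral reflection subgroups.
Biclosed sets, modules and layers therefore depend only on $(W,S)$. In Sections
\ref{s:back}--\ref{s:abstract} we assume that $\Pi$ is a basis of $V$. We use
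the following standard facts; see \cite{Dy90} and \cite{Dy19}.

A line $\ell$ has a first and a last root, called its \emph{ends}. The
reflection in an end $\alpha$ permutes $\ell\sm\{\alpha\}$, reversing its order.
A finite line with $m$ roots spans a Euclidean plane, in which consecutive roots
make an angle $\pi/m$. A line not contained in $\Phi_J$ meets it in at most one
root, which is an end. Hence $A\cap\Phi_J$ is biclosed if $A$ is, and a subset
of $\Phi_J^+$ is biclosed for $W_J$ if and only if it is so for $W$. If the
reflections in a set $A$ of roots generate $W_J$, then $W_JA=\Phi_J$.

The finite biclosed sets are the sets $\Phi_w$. The formula
\[w\cdot A=(\Phi_w\sm -wA)\cup(wA\sm-\Phi_w)\]
defines an action of $W$ on subsets of $\Phi^+$ which preserves biclosedness
\cite[Section 4]{Dy19}.

\subsection{Compatibility}
Call biclosed sets $A$ and $C$ \emph{compatible} if they are disjoint and
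$A\cup C$ is biclosed. Two disjoint non-empty segments of a line contain
opposite ends. So disjoint biclosed sets are compatible if and only if
\emph{every line which meets both is contained in their union}. For finite sets,
this is the relation defining the squares of \cite{DW} and \cite{DG}.

\begin{lem}\label{compat}
Let $A$ be biclosed.
\begin{num}
\item $w^{-1}A$ is a biclosed subset of $\Phi^+$ if and only if $\Phi_w$ is
compatible with $A$. Thus $Y$ consists of the finite biclosed sets compatible
with all members of $X$.
\item A union of pairwise compatible biclosed sets is biclosed. Conversely, if
$A$ is a disjoint union of biclosed sets $A_i$, then they are pairwise
compatible, and a biclosed set is compatible with $A$ if and only if it is
compatible with each $A_i$.
\item If $A\neq\eset$, then $A$ contains a simple root.
\item The group $W_A$ generated by the reflections in $A$ is $W_{\supp A}$.
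Hence $\Span A=\Span(\supp A)$.
\end{num}
\end{lem}

\begin{proof}
For (a), $w^{-1}A\seq\Phi^+$ means that $A\cap\Phi_w=\eset$, and in that case
$w\cdot(w^{-1}A)=\Phi_w\cup A$.

The first assertion of (b) is checked on each line. For the rest, a line which
meets $A_i$ and $A_j$, where $i\neq j$, has one end in each. It is then
contained in $A$ and meets no third part. The assertions follow from the
criterion for compatibility in terms of lines.

Let $\beta\in A$ be non-simple, and choose $\alpha\in\Pi$ with
$B(\alpha,\beta)>0$. Then $\beta'=s_\alpha\beta$ is a positive root of smaller
depth, and $\beta$ lies between $\alpha$ and $\beta'$ on a line $\ell$. So
$\alpha\in A$ or $\beta'\in A$, and (c) follows by induction.

For (d), we show that $W_{\supp\beta}\seq W_A$ by induction on the depth of
$\beta\in A$, for all $A$ at once. This is clear for simple $\beta$. Otherwise,
in the above notation, $\supp\beta=\supp\beta'\cup\{\alpha\}$. If $\alpha\in A$,
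apply the inductive hypothesis to $\beta'$ in the biclosed set
$s_\alpha\cdot A=s_\alpha(A\sm\{\alpha\})$, whose reflections lie in $W_A$. If
$\alpha\notin A$, apply it to $\beta'\in A$. In this case $A$ contains two roots
of $\ell$, hence an end and its neighbour. Their reflections generate the
dihedral group of $\ell$, so $s_\alpha\in W_A$.
\end{proof}

\begin{lem}\label{modules}
Let $A$ be biclosed and $J\seq\Pi$.
\begin{num}
\item Arbitrary unions and intersections of modules of $A$ are modules of $A$.
\item If $J$ is a module of $A$, then $A\sm\Phi_J$ is biclosed, and it is
compatible with every biclosed subset of $\Phi_J^+$.
\item If $C$ is compatible with $A$, then $\supp A$ is a module of $C$.
\item $\Phi_d$ is $W_J$-stable if and only if $d^{-1}J\seq\Pi$. Further, $J$ is
a module of $\Phi_w$ if and only if $w^{-1}\Phi_J=\Phi_{J'}$ for some
$J'\seq\Pi$.
\item If $A$ is $W_J$-stable, then $\supp A$ contains each root of $J$ which is
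joined to it in the Coxeter graph.
\item Let $X_1$ and $X_2$ be families of biclosed sets, each member of one being
compatible with each member of the other. If $M$ is a module of $X_1$, then
$\supp\{A\cap\Phi_M\mid A\in X_1\}$ is a module of $X_1\cup X_2$.
\end{num}
\end{lem}

\begin{proof}
We prove (a). If $J=\bigcup J_i$, then $A\sm\Phi_J=(A\sm\Phi_{J_i})\sm\Phi_J$ is
stable under each $W_{J_i}$. If $J=\bigcap J_i$, then
$A\sm\Phi_J=\bigcup_i(A\sm\Phi_{J_i})$.

For (b), only lines $\ell$ which meet $\Phi_J$ in exactly one root $\alpha$ need
attention. The set $A$ meets $\ell\sm\{\alpha\}$ in an initial or final segment
which is stable under the order-reversing map $s_\alpha$. That segment is
therefore empty or all of $\ell\sm\{\alpha\}$, which gives both assertions.

For (c), let $\alpha\in A$ and $\beta\in C\sm\Phi_{\supp A}$. Then
$s_\alpha\beta$ is a positive root outside $\Phi_{\supp A}$, on a line contained
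in $A\cup C$. So it lies in $C$. Now use Lemma \ref{compat}(d).

We prove (d). For $\alpha\in\Pi$, parts (b) and (c) show that $\Phi_d$ is
$s_\alpha$-stable if and only if it is compatible with $\{\alpha\}$. By Lemma
\ref{compat}, this means that $d^{-1}\alpha\in\Pi$. For the second assertion,
write $w=ud$ with $u\in W_J$ and $d$ shortest in $W_Jw$. Then
$\Phi_w\sm\Phi_J=u\Phi_d$ is $W_J$-stable if and only if $\Phi_d$ is. Also,
$d^{-1}J$ is the canonical simple system of $w^{-1}\Phi_J$.

Part (e) holds because $\Span(\supp A)=\Span A$ is $W_J$-stable.

Let $M_0\seq M$ be the support in (f), and let $A\in X_1$. Then
$A\sm\Phi_{M_0}=A\sm\Phi_M$ is $W_{M_0}$-stable. By (b) and Lemma
\ref{compat}(b), $A\cap\Phi_M$ is compatible with each member of $X_2$. So $M_0$
is a module of $X_2$, by (c) and (a).
\end{proof}

\section{Biclosed sets compatible with a spanning inversion set}

Throughout this section, $(W,S)$ is irreducible and of finite rank. We prove the
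following proposition after three lemmas.

\begin{prop}\label{key}
Let $R$ be a finite biclosed set with support $\Pi$. Then $R$ has a module
$M\neq\Pi$ such that, for every biclosed set $A$ compatible with $R$, one of the
sets $A$ and $A^*:=\Phi^+\sm(R\cup A)$ is contained in $\Phi_M$.
\end{prop}

\subsection{Dominance}\label{dom}
For $\gamma\in\Phi$, the set $H_\gamma=\{w\in W\mid w^{-1}\gamma\in\Phi^+\}$ is
connected in the Cayley graph with edges $\{w,ws\}$. Write
$\alpha\succeq\gamma$ if $H_\gamma\seq H_\alpha$. This partial order is
$W$-invariant and is reversed by $-1$. Two roots are comparable if and only if
$B(\alpha,\gamma)\geq1$. A positive root $\alpha$ dominates only finitely many
positive roots, since they lie in $\Phi_{s_\alpha}$. Only finitely many numbers
in $(-1,1)$ occur as inner products of roots. See \cite{BH93} and \cite{HRT}.

It follows, as in \cite{NR}, that every infinite set of roots contains distinct
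roots with $|B(\alpha,\beta)|\geq1$. For otherwise two of its members would have
the same inner products with a finite subset spanning it. Then
$B(\alpha-\beta,\alpha)=0$, so $B(\alpha,\beta)=1$.

To a pair $\alpha\succ\gamma$ we attach the sequence
\begin{equation}\label{seq}
\gamma_0=\gamma,\quad\gamma_1=\alpha,\quad
\gamma_{i+1}=-s_{\gamma_i}\gamma_{i-1}=2B(\alpha,\gamma)\gamma_i-\gamma_{i-1}.
\end{equation}
The pairs $(\gamma_{i+1},\gamma_i)$ are alternately $W$-conjugate to
$(\alpha,\gamma)$ and to $(-\gamma,-\alpha)$. So the sequence is strictly
increasing. Its terms are therefore eventually positive, and by the recurrence
they then move monotonically along a line.

\begin{lem}\label{almost}
Let $W$ be infinite, and let $A$ be a biclosed set such that each $s\in S$
changes $A\cup-A$ by only finitely many roots. Then $A$ is finite or cofinite in
$\Phi^+$.
\end{lem}

\begin{proof}
Let $\chi$ be the characteristic function of $A\cup-A$. We construct a
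$W$-invariant function which agrees with $\chi$ almost everywhere, and then show
that it is constant.

Let $\Omega$ be the finite set of $\alpha\in\Phi^+$ such that
$\chi(s\alpha)\neq\chi(\alpha)$ for some $s\in S$. Choose $n\geq1$ so that no
root of $\Omega$ dominates more than $n$ positive roots, itself included. Write
$\alpha\gg\gamma$ if there is a strictly decreasing chain from $\alpha$ to
$\gamma$ with more than $n$ terms. In that case
$w^{-1}\alpha\in\Phi^+\sm\Omega$ for all $w\in H_\gamma$. Since $H_\gamma$ is
connected, $\chi(w^{-1}\alpha)$ has a constant value $e(\alpha,\gamma)$ on it.
The function $e$ is $W$-invariant, and it is unchanged when $\gamma$ is lowered.
Moreover,
\begin{equation}\label{echi}
e(\alpha,\gamma)=\chi(\alpha)\qquad\text{if }\alpha\gg\gamma\in\Phi^+.
\end{equation}

Let $\alpha\gg\gamma$ and form the sequence \eqref{seq}. For large $i$, the
numbers $\chi(\gamma_{i+1})=e(\gamma_{i+1},\gamma_i)$ alternate between
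$e(\alpha,\gamma)$ and $e(-\gamma,-\alpha)$. They are eventually constant
because $A$ is biclosed. Thus $e(\alpha,\gamma)=e(-\gamma,-\alpha)$, and so $e$
is also unchanged when its first argument is raised. We have
$\gamma_2\gg\alpha$. For any $\gamma'$ with $\alpha\gg\gamma'$, it follows that
\[e(\alpha,\gamma')=e(\gamma_2,\gamma')=e(\gamma_2,\alpha).\]
So $\varepsilon(\alpha):=e(\alpha,\gamma)$ does not depend on $\gamma$. Put
$\varepsilon(\alpha)=0$ if there is no $\gamma$ with $\alpha\gg\gamma$. Then
$\varepsilon$ is $W$-invariant.

We claim that $D=\{\alpha\in\Phi^+\mid\chi(\alpha)\neq\varepsilon(\alpha)\}$ is
finite. Suppose not, and take an infinite subset $D_0$ on which $\chi$ is
constant. Suppose that $\alpha,\beta\in D_0$ satisfy $B(\alpha,\beta)\leq-1$.
Then $\alpha\succ-\beta$. The terms $\gamma_i$ with $i\geq1$ of the
corresponding sequence lie between $\alpha$ and $\beta$ on a line, so
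$\chi(\gamma_i)=\chi(\alpha)$. For large odd $i$ we have $\gamma_i\in W\alpha$
and $\gamma_i\gg\alpha$. By \eqref{echi},
$\varepsilon(\alpha)=\varepsilon(\gamma_i)=\chi(\gamma_i)=\chi(\alpha)$, contrary
to $\alpha\in D$. So there is no such pair. By \eqref{echi} again, $D_0$
contains no chain of $n+1$ roots. Ramsey's theorem now gives an infinite subset
of $D_0$ whose pairwise inner products lie in $(-1,1)$. This contradicts
\ref{dom} and proves the claim.

Suppose that $\varepsilon$ is not constant. Then it differs on two simple roots
joined in the Coxeter graph, by an edge whose label must be even or infinite. So
$\varepsilon$ alternates on the first four roots of their line. All $W$-orbits
on $\Phi$ are infinite (see the finiteness criteria in \cite[Section 2]{DG}).
For such an action, any finite set can be moved off any other finite set
\cite[Lemma 2.3]{Ne}. Move the four roots off $D\cup-D$, and change signs to
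make them positive. This gives four roots of a line, in the same cyclic order,
on which $\chi$ alternates. That is impossible for biclosed $A$. Hence
$\varepsilon$ is constant, and the lemma follows.
\end{proof}

\subsection{}
For a finite set $C$ of roots, put
$T_C(v)=\sum_{\gamma\in C}B(\gamma,v)\gamma$. On the plane of a finite line
$\ell$ with $m$ roots, one has the familiar identity
\begin{equation}\label{frame}
T_C+T_{\ell\sm C}=\tfrac m2\,\mathrm{Id},\qquad C\seq\ell.
\end{equation}
On that plane $T_C$ is positive semidefinite, and it is invertible if
$|C|\geq2$.

\begin{lem}\label{infinite}
Let $W$ be infinite and $R$ be a finite biclosed set with support $\Pi$. Then
the finite biclosed sets compatible with $R$ do not together span $V$.
\end{lem}

\begin{proof}
Suppose that the union $A$ of finitely many of them spans $V$. Define
$Q\colon V^*\to V$ by $Qf=\sum_{\beta\in R}f(\beta)\beta$. Since $R$ spans $V$,
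the form $f(Qg)$ is an inner product on $V^*$, and $Q$ is bijective. Since $W$
is infinite, the form $B(Qf,Qg)$ is not positive definite. Diagonalizing the
second form with respect to the first gives $f\neq0$ and $\lambda\leq0$ with
$B(Qf,-)=\lambda f$. Hence
\begin{equation}\label{neg}
\sum_{\alpha\in A,\ \beta\in R}f(\alpha)B(\alpha,\beta)f(\beta)
=\lambda\sum_{\alpha\in A}f(\alpha)^2\leq0.
\end{equation}

Group the terms on the left according to the line $\ell$ through $\alpha$ and
$\beta$. Such a line is contained in $A\,\dot\cup\,R$, so it is finite. Choose
$v$ in its plane with $f=B(v,-)$ on that plane. The contribution of $\ell$ is
$B(T_{A\cap\ell}v,T_{R\cap\ell}v)$. By \eqref{frame}, the two positive
semidefinite operators here commute. So the contribution is non-negative, and it
vanishes only if
\begin{equation}\label{zero}
T_{A\cap\ell}T_{R\cap\ell}v=T_{R\cap\ell}T_{A\cap\ell}v=0.
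\end{equation}
By \eqref{neg}, equation \eqref{zero} holds for every such line.

The set $N=\{\alpha\in A\mid f(\alpha)\neq0\}$ is non-empty. Let $\alpha\in N$
and $\beta\in R$ lie on the line $\ell$. Then $T_{A\cap\ell}v\neq0$, so
\eqref{zero} forces $R\cap\ell=\{\beta\}$. Thus $\beta$ is an end of $\ell$ and
$s_\beta\alpha\in A$. If $|\ell|=2$, then $s_\beta\alpha=\alpha$. Otherwise
$T_{A\cap\ell}$ is invertible, and \eqref{zero} gives $f(\beta)=0$. In both
cases $s_\beta\alpha\in N$. So $N$ is a non-empty set of positive roots stable
under $W_R=W$, which is absurd.
\end{proof}

\begin{lem}\label{finite}
Let $W$ be finite, and let $R$ be a biclosed set such that $R$ and
$A=\Phi^+\sm R$ both span $V$. Let $E$ be the eigenspace of $T_R$ for its least
eigenvalue $\lambda$.
\begin{num}
\item $\dim E=1$.
\item If $C$ is compatible with $R$, then $C$ or $A\sm C$ is orthogonal to $E$.
\end{num}
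\end{lem}

\begin{proof}
Let $\pi\colon V\to E$ be the orthogonal projection. Make $A$ into a graph by
joining two roots if their line meets $R$. We first show that for each component
$\Gamma$ of this graph,
\begin{equation}\label{ray}
\pi(\Gamma)\seq\RR_{>0}\,q_\Gamma\quad\text{for some }
q_\Gamma\in E\cap\cone\Gamma,\text{ possibly zero.}
\end{equation}

Consider a line $\ell$ with $m$ roots, of which $k$ lie in $A$, where $0<k<m$.
These $k$ roots are consecutive. Let $u$ be the unit vector along their sum and
$\theta_j$ their angles from $u$. Then $|\theta_j|<\pi/2$, and
\[\kappa:=\sum_j\cos2\theta_j=\frac{\sin(k\pi/m)}{\sin(\pi/m)}>0.\]
On the plane of $\ell$, the operator $T_{A\cap\ell}$ is a scalar plus
$\kappa B(u,-)u$. By \eqref{frame}, for $\beta\in A\cap\ell$ we get
\[T_{R\cap\ell}\beta\in\RR\beta-\RR_{>0}\sum_{\beta'\in A\cap\ell}\beta'.\]
Summing over the lines through $\beta\in\Gamma$ which meet $R$ gives
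$T_R\beta=\sum_{\beta'\in\Gamma}a_{\beta\beta'}\beta'$, where the off-diagonal
entries are negative on edges and zero elsewhere.

By the Perron-Frobenius theorem, the least real eigenvalue $\mu$ of
$(a_{\beta\beta'})$ is simple and has positive left and right eigenvectors
$\varphi$ and $\psi$. The non-zero vector $p=\sum\varphi_\beta\beta$ satisfies
$T_Rp=\mu p$, so $\mu\geq\lambda$. For $v\in E$, the column
$(B(v,\beta))_{\beta\in\Gamma}$ is zero or a right eigenvector with eigenvalue
$\lambda$. If it is always zero, take $q_\Gamma=0$. Otherwise $\mu=\lambda$ and
all these columns are multiples of $\psi$. Then $\pi\beta=\psi_\beta q_\Gamma$
for a fixed $q_\Gamma\in E$, and $p=\pi p$ is a positive multiple of $q_\Gamma$.
This proves \eqref{ray}.

We prove (a). By \eqref{ray},
\begin{equation}\label{plane}
\alpha,\beta\in\pm A,\quad\RR\pi\alpha\neq\RR\pi\beta
\quad\Longrightarrow\quad\Phi\cap\Span\{\alpha,\beta\}\seq\pm A,
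\end{equation}
where $\pm A=A\cup-A$. Put $N=\pm A\sm\ker\pi$ and
$\mcp=\{\RR\pi\beta\mid\beta\in N\}$. For $P\in\mcp$, let
$N_P=N\cap\pi^{-1}(P)$. The members of $\mcp$ span $E$, and $P\seq\Span N_P$ by
\eqref{ray}. By \eqref{plane}, the reflections in $A\cap\ker\pi$ preserve every
$N_P$, and the reflections in $N_P$ preserve $N\sm N_P$. Suppose, for a
contradiction, that $|\mcp|\geq2$.

We claim that each $P\in\mcp$ is non-orthogonal to some other member of $\mcp$.
Suppose not, and let $\beta\in N_P$ and $\alpha\in N\sm N_P$. The projection of
$s_\alpha\beta\in N$ is not orthogonal to $P$, so it lies in $P$. This forces
$B(\alpha,\beta)=0$. Thus $\Span N_P$ is a proper non-zero subspace stable under
$W_A=W$, contrary to irreducibility.

Now define
\[\Psi_P=\{\,\zeta\in\Phi\mid\pi\zeta\in P,\ s_\zeta(N\sm N_P)=N\sm N_P\,\}.\]
This set is stable under the reflections in its own elements, and it contains
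$N_P$ and $A\cap\ker\pi$. Let $\zeta\in\Psi_P$ with $\pi\zeta\neq0$, and choose
$P'\in\mcp\sm\{P\}$ not orthogonal to $P$. Since $P'\seq\Span N_{P'}$, some
$\beta\in N_{P'}$ has $B(\zeta,\beta)\neq0$. The roots $\beta$ and
$s_\zeta\beta$ lie in $N$ and have non-proportional projections, so
$\zeta\in\pm A$ by \eqref{plane}. Therefore $\Psi_P\sm\ker\pi=N_P$.

Reflections in roots of $\ker\pi$ do not alter projections. It follows that
$\Psi_P\cap\ker\pi$ is the set
$Z=\{\zeta\in\Phi\cap\ker\pi\mid s_\zeta N=N\}$, which is independent of $P$.
Hence
\[N\cup Z=\Psi_P\cup(N\sm N_P)\]
is stable under the reflections in $\Psi_P$, for every $P$. Since
$A\seq\bigcup_P\Psi_P$, the set $N\cup Z$ contains $W_AA=\Phi$. Then
$R\seq Z\seq\ker\pi$, although $R$ spans $V$. This contradiction proves (a).

We prove (b). A line which meets $C$ and $R$ lies in $C\cup R$. So $C$ and
$A\sm C$ are unions of components of the graph. If neither is orthogonal to $E$,
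then by (a) and \eqref{ray}, the cones of $C$ and $A\sm C$ share a non-zero
vector. But $C=\Phi_x$ for some $x\in W$, and $x^{-1}$ maps these cones into
$-\cone\Pi$ and $\cone\Pi$ respectively. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $A$ is compatible with $R$, then so is $A^*$, by Lemma \ref{compat}(b)
applied to $\Phi^+=R\,\dot\cup\,A\,\dot\cup\,A^*$. It suffices to find a family
of biclosed sets compatible with $R$ which does not span $V$ and which contains
one set from each pair $A,A^*$. Its support $M$ is then a proper subset of $\Pi$
by Lemma \ref{compat}(d), and a module of $R$ by Lemma \ref{modules}(a),(c).

Let $W$ be finite. If $\Phi^+\sm R$ does not span $V$, take all sets compatible
with $R$. Otherwise take those which are orthogonal to the space $E$ of Lemma
\ref{finite}.

Let $W$ be infinite, and take the finite sets compatible with $R$. They do not
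span $V$, by Lemma \ref{infinite}. If $A$ is compatible with $R$, then
$s_\beta(\pm A)\seq\pm A\cup\pm R$ for $\beta\in R$. So each involution
$s_\beta$ changes $\pm A$ by a finite set, and hence so does each element of
$W_R=W$. By Lemma \ref{almost}, $A$ or $A^*$ is finite.
\end{proof}

\section{Abstract root systems of extended Brink-Howlett groupoids}
\label{s:abstract}

\subsection{}\label{steps}
The Coxeter system is again arbitrary. Fix an object $X$ and write
$\mcm=\mcm(X)$. By Lemma \ref{modules}(a),(c), $\mcm$ is closed under unions and
intersections and contains $I$. Choose a maximal chain of members of $\mcm$
contained in $I$. By maximality, it contains $\eset$ and $I$ and is closed under
non-empty unions and intersections. An \emph{inner step} is a pair
$J\subsetneq K$ of consecutive members of the chain. A \emph{step} is an inner
step or the pair $(I,\Pi)$.

Each $\alpha\in I$ lies in $K\sm J$ for exactly one inner step: $J$ is the union
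of the members of the chain which omit $\alpha$, and $K$ is the intersection of
the others. Since roots have finite support, the sets
$\Phi_L^+=\Phi_K^+\sm\Phi_J$, for steps $L=(J,K)$, partition $\Phi^+$.

For $A\in X\cup Y$, put $A_L=A\cap\Phi_L^+$. This set is biclosed and
$W_J$-stable. Let $X_L=\{A_L\mid A\in X\}$, and let $Y_L$ be the family of
finite, $W_J$-stable, biclosed subsets of $\Phi_L^+$ which are compatible with
all members of $X_L$. By Lemma \ref{modules}(b), a $W_J$-stable biclosed subset
of $\Phi_L^+$ is compatible with every biclosed set lying in a lower step.
Therefore Lemma \ref{compat}(a),(b) gives
\begin{equation}\label{product}
Y=\Bigl\{\,\bigcup_LC_L\Bigm| C_L\in Y_L,\ \text{almost all }C_L=\eset\,\Bigr\},
\end{equation}
where $L$ runs over the steps. In particular, $Y_L\seq Y$. Call $L$
\emph{active} if $Y_L\neq\{\eset\}$.

\begin{lem}\label{steplayer}
Let $L=(J,K)$ be an active inner step.
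\begin{num}
\item A module $M\seq K$ of $X_L\cup Y_L$ satisfies $M\seq J$ or
$M\supseteq K\sm J$.
\item $K\sm J$ lies in one component $K_0$ of $K$. Put $J_0=J\cap K_0$; then
$\Phi_L^+=\Phi_{K_0}^+\sm\Phi_{J_0}$.
\item If a subfamily of $X_L\cup Y_L$ has support containing $K\sm J$, that
support is $K_0$. One has $\supp Y_L=K_0$, and $\supp X_L$ is $\eset$ or $K_0$.
\item $(J_0,K_0)$ is an inner layer of $X$. Every inner layer arises in this way
from exactly one active inner step.
\end{num}
\end{lem}

\begin{proof}
In (a), $M\cup J$ is also a module of $X_L\cup Y_L$. For $A\in X\cup Y$, the set
\[A\sm\Phi_{M\cup J}=(A\sm\Phi_K)\cup(A_L\sm\Phi_{M\cup J})\]
is then $W_{M\cup J}$-stable. So $M\cup J\in\mcm$, and it equals $J$ or $K$ by
maximality of the chain.

A component of $K$ is a module of every biclosed subset of $\Phi_K^+$, so (b)
follows from (a). The first assertion of (c) follows from Lemma
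\ref{modules}(e), as $K_0$ is connected. Both $\supp X_L$ and $\supp Y_L$ are
modules of $X_L\cup Y_L$, by Lemma \ref{modules}(a),(c). So (a) gives the rest
of (c).

We prove (d). The component $K_0$ of $K\in\mcm$ belongs to $\mcm$, and hence so
does $J_0$. Let $M\in\mcm$ with $M\seq K_0$ and $M\not\seq J_0$. Then
$M\cup J=K$. For $C\in Y_L$, the set $C\sm\Phi_M$ is biclosed and contains no
simple root, so it is empty. Thus $M\supseteq\supp Y_L=K_0$. This shows that
$(J_0,K_0)$ is an inner layer.

Conversely, let $(J_1,K_1)$ be an inner layer, and let
$\beta\in\Phi_{K_1}\sm\Phi_{J_1}$ lie in a member of $Y$. By definition of a
layer, $K_1$ is the smallest member of $\mcm$ containing $\supp\beta$. The root
$\beta$ lies in an active inner step, and the set $K_0$ of that step has the
same description. So the two layers coincide. Uniqueness follows from (b).
\end{proof}

\begin{prop}\label{rigid}
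Let $L=(J,K)$ be an active inner step, and let $A\in X_L$ be non-empty. Then $A$
is the only non-empty member of $X_L$, and $Y_L=\{\eset,\Phi_L^+\sm A\}$.
\end{prop}

\begin{proof}
Call $M\seq K_0$ \emph{small} if it does not contain $K\sm J$. By Lemmas
\ref{modules}(f) and \ref{steplayer}(a),
\begin{equation}\label{small}
\text{if $M$ is a small module of $X_L$, no member of $X_L$ meets $\Phi_M$.}
\end{equation}
The set $A$ contains a simple root. That root lies in $K\sm J$ and, by
\eqref{small}, in no small module of $X_L$. Hence the union $P$ of all small
modules of $X_L$ is itself a small module of $X_L$. It contains $J_0$.

The support of a member of $Y_L$ is a module of $X_L$. By Lemma
\ref{steplayer}(c), it is therefore contained in $P$ or equal to $K_0$. Since
$\supp Y_L=K_0$, the second case occurs. In particular, $K_0$ is a finite set.

Let $R$ be any member of $Y_L$ with support $K_0$, and let $M\subsetneq K_0$ be
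given by Proposition \ref{key} applied in $W_{K_0}$. The set $\Phi_{J_0}^+$ is
compatible with $R$. Its complement in $\Phi_{K_0}^+\sm R$ contains every member
of $X_L$, so has support $K_0$. Hence $J_0\seq M$, and $M$ is small. For each
$A'\in X_L$, the set $A'\sm\Phi_M$ is empty or equal to
$\Phi_{K_0}^+\sm(R\cup\Phi_M)$, and so is $W_M$-stable. Thus $M$ is a small
module of $X_L$, and $M\seq P$. By \eqref{small}, all non-empty members of $X_L$
are equal to
\[A=\Phi_{K_0}^+\sm(R\cup\Phi_M).\]
It follows that $R\sm\Phi_P=\Phi_{K_0}^+\sm(A\cup\Phi_P)$, which is
$W_P$-stable.

The remaining members of $Y_L$ lie in $\Phi_P$. So $P$ is a module of
$X_L\cup Y_L$, and $P=J_0$ by Lemma \ref{steplayer}(a). Those remaining members
are therefore empty, and $R=\Phi_L^+\sm A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (a). Inactive inner steps may be omitted from \eqref{product}. The
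other steps correspond to the layers, with the same sets $\Phi_L^+$, by Lemma
\ref{steplayer}. For a free layer, $Y_L$ consists of all finite $W_J$-stable
biclosed subsets of $\Phi_L^+$, and Lemma \ref{modules}(d) describes these. For
a rigid layer, Proposition \ref{rigid} gives $Y_L=\{\eset,R_L\}$, where $R_L$ is
finite and non-empty.

We prove (b). Positive roots are real if they lie in a member of $Y$, and
parallel if they lie in the same members of $Y$. By (a), real roots in different
layers are not parallel. The real positive roots of a rigid layer form the
single class $R_L$. In a free layer $(J,K)$, the classes are those at the object
$J$ of the ordinary groupoid of $W_K$. They are given by \ref{known}(i), since a
subgroup of $W_K$ is parabolic in $W_K$ if and only if it is parabolic in $W$.

We prove (c). Form the Coxeter system whose graph is the disjoint union of a
copy of $K$ for each free layer $(J,K)$ and an isolated vertex for each rigid
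layer. Let $J^X$ be the union of the copies of the sets $J$. By (a) and (b),
there is a bijection between the positive roots of $\Lambda^\rec$ at $X$ and
those at $J^X$ for the ordinary groupoid of this system, under which inversion
sets correspond. A morphism with codomain $X$ is determined by its inversion
set. Rootoidality is a condition on the inversion sets at each object
separately, so it follows from \ref{known}(i).

The same bijection shows that inversion sets are finite, and that each
non-identity morphism $w$ with codomain $X$ lies above a morphism $x$ with a
single inversion in $\Lambda^\rec$. Then
$\Phi_{x^{-1}w}=x^{-1}(\Phi_w\sm\Phi_x)$ consists of one class fewer than
$\Phi_w$. By induction, a morphism with $n$ inversions is a product of $n$
morphisms with one inversion. No shorter product exists, because the number of
inversions is subadditive and is the same for a morphism and its inverse. So
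$(G,\Lambda^\rec)$ is principal.
\end{proof}

\section{Realized root systems of extended Brink-Howlett groupoids}
\label{s:real}

From now on, $(\Phi,\Pi)$ is an arbitrary based root system.

\begin{lem}\label{transport}
Let $w\colon X'\to X$ be a morphism. There is a bijection $M\mapsto M'$ from
$\mcm(X)$ to $\mcm(X')$ with $w\Phi_{M'}=\Phi_M$. It induces a bijection of
layers which preserves the top layer and freeness. For a layer $L=(J,K)$, the
element $w_L$ is the only element of $W_Jw$ which maps $J'$ onto $J$, and
$\Phi_{w_L}=\Phi_w\sm\Phi_J$.
\end{lem}

\begin{proof}
By Lemma \ref{modules}(d), $w^{-1}\Phi_M=\Phi_{M'}$ for some $M'\seq\Pi$.
Clearly $M'$ is a module of $X'=w^{-1}X$. The morphisms with codomain $X'$ are
the $w^{-1}y$, where $y$ has codomain $X$, and
$(w^{-1}y)^{-1}\Phi_{M'}=y^{-1}\Phi_M$. So $M'\in\mcm(X')$, by Lemma
\ref{modules}(d) again. The morphism $w^{-1}$ gives the inverse map, and both
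maps preserve inclusion. Lemma \ref{compat}(d) shows that $I'=\supp X'$. Since
morphisms preserve real roots, the assertion on layers follows. The last
assertions follow from the proof of Lemma \ref{modules}(d), since no
non-identity element of $W_J$ preserves $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
The uniqueness in Lemma \ref{transport} gives $(wx)_L=w_Lx_{L'}$ for composable
morphisms. For a rigid layer, $wR_{L'}=\pm R_L$ by Theorem \ref{main}(b). With
\ref{known}(ii), this shows that $\Upsilon_{\mathbf F}$, $\mcv$ and $\wt\mcv$
are functors.

Attach to the root $(U,\epsilon)$ the subset $\epsilon[U]$ of $\Phi$, and to
$\pm R_L$ that set itself. This assignment is $G$-equivariant and preserves
signs, because $W_J$ stabilizes $[U]$. So a positive root is an inversion of $w$
exactly when its set is contained in $\Phi_w$. Roots with infinite sets are
therefore imaginary. By \ref{known}(i), applied in $W_K$, and Theorem
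\ref{main}(b), every finite attached set lies in one parallelism class of real
roots of $\Lambda$, and every class arises. This proves (a). Parts (b) and (c)
follow from \ref{known}(iii), one summand at a time.

We prove (d). On rigid layers, let $\wt\iota=\iota$. On a free layer $(J,K)$,
put $\wt\iota(U,\epsilon)=\epsilon\wt r_U$, where
\[
\wt r_U=\begin{cases}
\text{the mean of the finite orbit }W_Jr_U\seq[U],&\text{if }U\in\mathbf N_J,\\
r_U,&\text{otherwise.}
\end{cases}
\]
In the first case, the component of $J\cup\{r_U\}$ containing $r_U$ is of finite
type \cite[Proposition 1.35]{DG}. Hence $\wt r_U-r_U\in\Span(J_\fin)$, and
$\wt\iota$ lifts $\iota$. It is natural by the formulae in \ref{known}(ii).

Each $\wt r_U$ is a non-zero element of $\cone\Pi$. So two roots with the same
image belong to the same layer, have the same sign, and continue to have equal
signs under every morphism. They are thus both real or both imaginary. If they
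are real, they are equal by (b). If they are imaginary, they are equal because
$J$ and $r_U$ determine $U$.
\end{proof}

\section{Tits cones of extended Brink-Howlett groupoids}\label{s:tits}

\begin{proof}[Proof of Theorem \ref{tits}]
We prove (a). Suppose that $f\circ\mcv(w)$ is in the fundamental chamber. Then
each positive root on which $f$ is negative is an inversion of $w$. These
inversions are real. They are finite in number, since $[U]\seq\Phi_w$ determines
$U$.

Conversely, let $f$ satisfy the stated condition. For a free layer $L=(J,K)$,
let $f_L$ be the form induced on $V_L$, and put
$C_L=\{\beta\in\Phi_K^+\mid f_L(\beta)<0\}$. This set is biclosed and
$W_J$-stable. The sets $[U]$ with $U\in\mathbf R_J$ and $U\seq W_K$ cover
$\Phi_L^+$, and $[U]\seq\RR_{>0}r_U+\Span J$. So $C_L$ is the union of those
$[U]$ for which $f_L(r_U)<0$. For a rigid layer, put $C_L=R_L$ if
$f(\sigma_L)<0$, and $C_L=\eset$ otherwise. By hypothesis, $\bigcup_LC_L$ is
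finite. By Theorem \ref{main}(a), it equals $\Phi_w$ for a morphism $w$ with
codomain $X$. The inversions of $w$ in $\Upsilon_{\mathbf R}$ are exactly the
positive roots on which $f$ is negative. Hence $f\circ\mcv(w)$ is in the
fundamental chamber.

We prove (b). Since $\iota$ is injective on real roots, it suffices by (a) to
show that if $(U,+)$ is imaginary, then infinitely many positive multiples of
$\iota(U,+)$ are images of positive roots. Put $r=r_U$, let $F\cup\{r\}$ be the
component of $J\cup\{r\}$ containing $r$, where $F\seq J$, and let $\Psi$ be its
root system. Then $\Psi$ is infinite, while $W_F$ is finite by hypothesis. So
$B$ is positive definite on $\Span F$, and $F\cup\{r\}$ is linearly independent.

By \cite{Dy90}, a set of positive roots is a canonical simple system if its
pairwise inner products are each at most $-1$ or of the form $-\cos(\pi/m)$ with
$m\geq2$ an integer. We seek $\beta\in\Psi^+$, with arbitrarily large
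coefficient of $r$, such that $J\cup\{\beta\}$ has this property.

If $B$ is degenerate on $\Span\Psi$, then $\Psi$ is affine. The infinitely many
positive roots congruent to $r$ modulo the radical will serve.

Otherwise $B$ takes infinitely many values on $\Psi\times\Psi$. By \ref{dom},
some pair of roots of $\Psi$ has inner product greater than $1$. Its sequence
\eqref{seq} has the form $\gamma_i=t^ip+t^{-i}q$, where $t>1$ and $p$ is
non-zero and isotropic. As $p\notin\Span F$, the coefficient of $r$ in
$\gamma_i$ tends to infinity. For $\alpha\in\Phi_F$, the number
$|B(\gamma_i,\alpha)|$ tends to infinity or to zero. In the second case it is
eventually zero, by \ref{dom}. For large $i$, take $\beta\in W_F\gamma_i$ with
$B(\beta,\alpha)\leq0$ for all $\alpha\in F$. Each inner product of $\beta$ with
a root of $J$ is then $0$ or at most $-1$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyper}]
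A free layer $(J,K)$ contributes the reflection arrangement of $W_K$ restricted
to the annihilator of $J$. A rigid layer contributes the arrangement of type
$A_1$. The proof of Theorem \ref{tits}(a) attaches to each chamber a morphism
with the stated inversion set. Conversely, for a morphism $w\colon X'\to X$, the
set $\Delta(X')$ is a basis of $\mcv(X')$. The interior of the fundamental
chamber at $X'$ is therefore non-empty, and $w$ carries it to the required
chamber.
\end{proof}

\end{document}
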